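\documentclass{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sd}{\mathscr{S}^{\downarrow}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tree}{\mathscr{T}}

\title[The rigidity of the extinction time]{The rigidity of the extinction time and the convergence of Markov branching trees from their heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a binary self-similar fragmentation is determined by the law of its extinction time, even among fragmentations with arbitrary dislocations and the same index. This leads to an invariance principle whose hypothesis concerns a single real random variable: under a regularly varying normalization of positive index, binary Markov branching trees converge in the Gromov--Hausdorff--Prokhorov sense to a nontrivial limit if and only if their heights do. With no restriction on the degrees, Markov branching trees rescaled with index $1/2$ converge to the Brownian tree if and only if their heights converge to the theta law. The stable trees of index $\alpha<2$ behave in the opposite way: each shares the laws of its height and of its tagged fragment with a continuum of other fragmentation trees.
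\end{abstract}
\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Une fragmentation auto-similaire binaire est d\'etermin\'ee par la loi de son temps d'extinction. Nous en d\'eduisons que la convergence de la hauteur entra\^ine celle de l'arbre entier pour les arbres de Markov branchants binaires, sous une normalisation \`a variation r\'eguli\`ere. Parmi les arbres stables, seul l'arbre brownien est caract\'eris\'e par sa hauteur.
\end{abstract}

\section{Introduction and statement of the results}

A self-similar fragmentation, in the sense of Bertoin \cite{ssfrag}, describes an object whose pieces break independently, at rates proportional to a power of their masses. When this power is negative, only dust remains after a finite time $\zeta$, the extinction time. The genealogy of the pieces is then a compact real tree of height $\zeta$ \cite{genealogy,stephenson}. These trees include the Brownian and stable trees, and they are the scaling limits of many discrete models \cite{hmpw,hm}.

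Uribe Bravo \cite{uribe} described the tagged fragment of the Brownian and stable height fragmentations, and the behaviour of the former just before $\zeta$. Goldschmidt and Haas \cite{gh1,gh2} extended the second description to stable trees and to finite dislocation measures. The law of $\zeta$, about which Bertoin asked in \cite{aspects}, was expanded by Duquesne and Wang \cite{dw} in the stable case, and Haas \cite{tail} found its exact tail behaviour for a large class of fragmentations.

All these works go from the fragmentation to its extinction time. We shall go in the other direction. Our starting point is Lemma 1 of \cite{uribe}: a tagged fragment is determined by its index and the law of its death time. We ask whether the whole fragmentation is likewise determined by the law of $\zeta$, and whether a limit theorem for the heights of discrete trees, such as that of Flajolet and Odlyzko \cite{fo}, already forces a limit theorem for the trees themselves, such as that of Aldous \cite{aldous}. Both answers are affirmative for binary fragmentations and negative for stable trees.

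\subsection{Fragmentation trees}\label{trees}
Let $\sd$ be the set of sequences $s_1\ge s_2\ge\cdots\ge0$ with sum at most one. It is compact for the uniform norm. Put $\one=(1,0,\ldots)$. A self-similar fragmentation of index $-\gamma<0$ is specified by an erosion coefficient $c\ge0$ and a dislocation measure $\nu$ on $\sd\setminus\{\one\}$ which integrates $1-s_1$. We record both in the finite measure
\[
\Lambda=c\,\delta_{\one}+(1-s_1)\,\nu(d\s),
\]
assumed nonzero. We call $\Lambda$, and the fragmentation, \emph{binary} if $\Lambda$ is carried by $\{s_1+s_2=1\}$.

We use the standard construction of the genealogical tree $\tree(\gamma,\Lambda)$ along the locally largest fragment; see \cite{stephenson,rw,bcr}. Let $(u_k,\s^k)$ be the atoms of a Poisson measure on $[0,\infty)\times\sd$ with intensity $du\,\nu(d\s)$, and set
\[
Y_u=e^{-cu}\prod_{u_k\le u}s_1^k,\qquad I_u=\int_0^uY_v^\gamma\,dv .
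\]
For $q>0$ we have $\E(Y_u^q)=e^{-u\Phi(q)}$, where
\[
\Phi(q)=cq+\int(1-s_1^q)\,\nu(d\s).
\]
The \emph{spine} is the segment $[0,I_\infty]$, rooted at $0$. At the point $I_{u_k}$ one grafts subtrees of masses $Y_{u_k-}s_i^k$, $i\ge2$. A subtree of mass $y$ is built independently in the same way, with distances multiplied by $y^\gamma$. The completion of the resulting space is a compact real tree. It carries a probability measure whose projection on the spine is the image of $-dY$ under $I$.

The subtrees of generation $j$ have masses at most $2^{-j}$, with total at most one. For $z\ge1$ with $\gamma z>1$, the longest of their spines therefore has $L^z$ norm at most $\|I_\infty\|_z2^{-j(\gamma-1/z)}$. Since $I_\infty$ has moments of all orders \cite{cpy}, so has the height $\zeta$.

\subsection{The Brownian and stable height fragmentations}
The Brownian tree $\tree_{\mathbf e}$ is the tree coded by the normalized Brownian excursion $\mathbf e$. Its fragmentation is binary, has index $-1/2$ and has no erosion \cite{ssfrag}. Its height has the \emph{theta law}
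\begin{equation}\label{theta}
\p(\max\mathbf e\le t)=\sum_{k\in\mathbb Z}(1-4k^2t^2)e^{-2k^2t^2}.
\end{equation}
For $\alpha\in(1,2)$, Miermont \cite{heights} proved that the height fragmentation $F^\alpha$ of the stable tree has index $1/\alpha-1$, no erosion, and a dislocation measure $\nu_\alpha$ proportional to
\begin{equation}\label{nu0}
\nu_0(d\s)=\E\big(S_1;\ \Delta S_{[0,1]}/S_1\in d\s\big).
\end{equation}
Here $S$ is a subordinator with Laplace exponent $\lambda^{1/\alpha}$, and $\Delta S_{[0,1]}$ is the ranked sequence of its jumps up to time one.

\subsection{Markov branching trees}
Consider an infinite set of types $x$, each with a size $|x|\in\{1,2,\ldots\}$, with finitely many types of any given size. A vertex of type $x$ has a random family of children whose sizes add up to at most $|x|$. The law of their types depends only on $x$, and vertices reproduce independently. Let $T_x$ be the tree generated by a root of type $x$. We assume that it is almost surely finite, write $H_x$ for its height, and call $(T_x)$ a \emph{Markov branching family}.

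The \emph{weight} of a vertex is its size minus the sizes of its children. Divided by $|x|$, the weights form a probability measure on $T_x$. The trees of \cite{hm} with $n$ leaves or with $n$ vertices are the cases in which this measure is uniform on the leaves or on the vertices. We call the family \emph{binary} if every vertex has at most two children and weight at most one.

We write $T_x/a$ for the rooted measured tree with edges of length $1/a$. Limits are taken as $|x|\to\infty$, and trees converge in the rooted Gromov--Hausdorff--Prokhorov (GHP) topology.

\subsection{The results}
The basic limit theorem for these trees is due to Haas and Miermont \cite{hm}. It assumes that the law of the relative sizes of the children of the root, multiplied by $a(|x|)(1-s_1)$ for a regularly varying $a$, converges to $(1-s_1)\nu(d\s)$ for a conservative $\nu$. The later extensions to several types \cite{hs} and to self-similar Markov trees \cite{bcr} also start from the asymptotics of the splitting laws. Our main result needs no such information.

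\begin{teo}\label{main}
Let $(T_x)$ be a Markov branching family and let $a$ be regularly varying with index $\gamma>0$. Suppose that $H_x/a(|x|)$ converges in law to a finite random variable $\zeta$ which is not almost surely zero. Assume one of the following:
\begin{enumerate}
\item[(i)] the family is binary;
\item[(ii)] $\zeta$ has the law of the extinction time of a binary fragmentation of index $-\gamma$.
\end{enumerate}
Then there is a unique binary $\Lambda$ such that the height of $\tree(\gamma,\Lambda)$ has the law of $\zeta$, and
\[
T_x/a(|x|)\longrightarrow\tree(\gamma,\Lambda)\quad\text{in law.}
\]
\end{teo}

The height is continuous for the GHP topology, so its convergence is also necessary. No moment or tightness condition is imposed, nor any irreducibility of the types. In case (i) the law of $\zeta$ is not prescribed, so the theorem also shows that every nonzero limit is the extinction time of a binary fragmentation. Behind Theorem \ref{main} lies the following rigidity statement.

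\begin{teo}\label{rigid}
Let $F$ be a binary fragmentation of index $-\gamma$ with nonzero dislocation measure. Let $F'$ be any self-similar fragmentation, of index $-\gamma'<0$, whose extinction time has the same law as that of $F$. If $\gamma'\ge\gamma$, or if $F'$ is binary, then $F$ and $F'$ have the same law.
\end{teo}

Together, the two theorems describe the domain of attraction of the Brownian tree.

\begin{cor}\label{crt}
Let $(T_x)$ be a Markov branching family with arbitrary degrees, and let $a$ be regularly varying with index $1/2$. Then $T_x/a(|x|)$ converges in law to $\tree_{\mathbf e}$ if and only if $H_x/a(|x|)$ converges to the theta law \eqref{theta}. For a binary family, the equivalence holds whenever $a$ is regularly varying with a positive index, and either convergence forces this index to be $1/2$.
\end{cor}

Our last result shows that the Brownian tree is the only stable tree with such a characterization.

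\begin{teo}\label{stable}
For every $\alpha\in(1,2)$ there is a bounded function $h$ on $\sd$, not $\nu_\alpha$-almost everywhere zero, with the following property. For $|\varepsilon|\le1/\|h\|_\infty$, consider the fragmentation of index $1/\alpha-1$ with no erosion and dislocation measure $(1+\varepsilon h)\nu_\alpha$. Its extinction time has the same law as that of $F^\alpha$, and so has the mass process of its tagged fragment.
\end{teo}

The function $h$ is an explicit symmetric function of degree $20$. The descriptions in \cite{uribe} of the tagged fragment as a conditioned stable subordinator, and of its jumps by a Poisson--Dirichlet law, therefore hold for all these fragmentations. Each of their trees is the scaling limit of a Markov branching family \cite{hm}, so the word ``binary'' cannot be removed from hypothesis (ii). We do not determine which other nonbinary fragmentations are rigid, and we do not treat normalizations that are not regularly varying.

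Section \ref{moments} derives an equation for the moments of $\zeta$ and proves Theorem \ref{rigid}. Section \ref{discrete} obtains the same equation from discrete trees and proves Theorem \ref{main} and Corollary \ref{crt}. Theorem \ref{stable} is proved in Section \ref{imitation}.

\section{The moments of the extinction time}\label{moments}

The argument of \cite[Lemma 1]{uribe} uses the recursion of Carmona, Petit and Yor \cite{cpy} for the moments of an exponential functional. We shall see that the moments of $\zeta$ obey the same recursion up to an exponentially small error. This is a counterpart, for moments, of Haas' finding \cite{tail} that the tail of $\zeta$ is governed by the largest piece in each dislocation.

Fix $\gamma>0$. From now on, $z$ denotes an integer with $z\ge\max(2,4/\gamma)$. Let $\zeta$ be any nonnegative random variable with moments of all orders, not almost surely zero, and let $\zeta_1,\zeta_2,\ldots$ be independent copies. Define
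\[
m_z=\E(\zeta^z),\qquad M_z(\s)=\E\Big(\max_i\,(s_i^\gamma\zeta_i)^z\Big),\qquad R_z(\s)=M_z(\s)-m_zs_1^{\gamma z}.
\]
Bounding the maximum by the sum gives
\begin{equation}\label{bounds}
0\le R_z(\s)\le m_z(1-s_1)\,s_2^{\gamma z-1}
\qquad\text{and}\qquad
m_z-M_z(\s)\ge m_z(1-s_1).
\end{equation}
The function $M_z$ is continuous on $\sd$, because the indices $i>k$ contribute at most $m_z/k$. By \eqref{bounds},
\[
\varphi_z(\s)=\frac{m_z-M_z(\s)}{1-s_1},\qquad\varphi_z(\one)=\gamma z\,m_z,
\]
is also continuous on $\sd$. We say that $\Lambda$ \emph{solves the moment equation of} $\zeta$ if
\begin{equation}\label{eq}
\int\varphi_z\,d\Lambda=z\,m_{z-1}\qquad\text{for every }z.
\end{equation}
Equivalently,
\begin{equation}\label{eq2}
m_z\Phi(\gamma z)=z\,m_{z-1}+\int R_z\,d\nu\qquad\text{for every }z.
\end{equation}

\subsection{An identity along the spine}

\begin{pro}\label{identity}
If $\zeta$ is the height of $\tree(\gamma,\Lambda)$, then $\Lambda$ solves the moment equation of $\zeta$.
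\end{pro}

\begin{proof}
Let $Z_u$ be the height, measured from $I_u$, of the tree formed by $[I_u,I_\infty]$ and the subtrees grafted at times greater than $u$. Given the atoms up to time $u$, it has the law of $Y_u^\gamma\zeta_1$.

The sum of the $z$th powers of the heights of the grafted subtrees has mean at most $m_z$. Hence only finitely many of these heights exceed any given positive number. If $Y_u>0$, then $Z_u>0$, so on $[0,u]$ the function $v\mapsto I_v+Z_v$ is a step function with finitely many jumps. Moreover, $Z_u\to0$ as $u$ increases to the time, finite or not, at which $Y$ vanishes. Consequently
\[
\zeta^z=\int_0^\infty zZ_u^{z-1}Y_u^\gamma\,du+\sum_k\big(Z_{u_k-}^z-Z_{u_k}^z\big).
\]
The integral has mean $zm_{z-1}\int_0^\infty\E(Y_u^{\gamma z})\,du=zm_{z-1}/\Phi(\gamma z)$. Given an atom $(u,\s)$ and the earlier atoms, the pair $(Z_{u-},Z_u)$ has the law of
\[
Y_{u-}^\gamma\Big(\max_i s_i^\gamma\zeta_i,\ s_1^\gamma\zeta_1\Big).
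\]
By the Mecke formula, the sum has mean $\int R_z\,d\nu/\Phi(\gamma z)$. This is \eqref{eq2}.
\end{proof}

\subsection{The recovery of the dislocation measure}
Associate with $\s\in\sd$ the binary sequence
\[
b(\s)=\big(s_1\vee\tfrac12,\ 1-(s_1\vee\tfrac12),\ 0,\ldots\big).
\]

\begin{pro}\label{unique}
\begin{enumerate}
\item[(a)] Two solutions of the same moment equation have the same erosion coefficient, and their dislocation measures have the same image under $b$. In particular, there is at most one binary solution.
\item[(b)] If $\Lambda$ is binary and $\zeta$ is the height of $\tree(\gamma,\Lambda)$, then $\Lambda$ is the only solution of the moment equation of $\zeta$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Let $\Lambda$ and $\Lambda'$ be solutions, and put
\[
D(u)=\nu(s_1<e^{-u})-\nu'(s_1<e^{-u}),\qquad u>0.
\]
This function is integrable near zero and bounded away from zero. The two functions $\Phi$ differ at $q$ by $q\big(c-c'+\int_0^\infty e^{-qu}D(u)\,du\big)$. Since $s_2\le1/2$, \eqref{bounds} and \eqref{eq2} give
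\[
c-c'+\int_0^\infty e^{-\gamma zu}D(u)\,du=O(2^{-\gamma z}).
\]
Letting $z\to\infty$ shows that $c=c'$. The integral over $u\ge\log2$ is itself $O(2^{-\gamma z})$. Thus $g(v)=D(\log2-v)$ satisfies
\[
\sup_z\Big|\int_0^{\log2}e^{\gamma zv}g(v)\,dv\Big|<\infty .
\]
We conclude by Phragm\'en's classical argument, as in the theorem on bounded moments \cite{mik}. For $0<v_0<\log2$,
\[
\int_0^{\log2}\Big(1-\exp\big(-e^{\gamma z(v-v_0)}\big)\Big)g(v)\,dv
=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}e^{-\gamma kzv_0}\int_0^{\log2}e^{\gamma kzv}g(v)\,dv .
\]
As $z\to\infty$, the right side tends to zero and the left side to $\int_{v_0}^{\log2}g$. So $g=0$ almost everywhere. By left continuity, $\nu(s_1<y)=\nu'(s_1<y)$ for every $y\in(1/2,1)$, which is the assertion.

(b) Let $\Lambda'$ be a solution. By Proposition \ref{identity} and (a), $c'=c$ and $\nu$ is the image of $\nu'$ under $b$. If $\nu=0$ we are done, so suppose that $\nu\ne0$. Subtracting the two equations \eqref{eq} gives
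\begin{equation}\label{gap}
\int\big(M_z(b(\s))-M_z(\s)\big)\,\nu'(d\s)=0 .
\end{equation}
It suffices to show that the integrand is strictly positive whenever $\s\ne b(\s)$.

We first check that the minimum $r$ of the support of $\zeta$ is zero. Choose $\theta\in[1/2,1)$ with $\nu(s_1\le\theta)>0$, and let $\delta>0$. With positive probability, the first atom with $s_1\le\theta$ occurs before time $\delta$. The tree then consists of a segment of length at most $\delta$, carrying independent rescaled copies of the tree whose masses are at most $\theta$ and have total at most one. Each copy has height at most $\theta^\gamma(r+\delta)$ with positive probability, and the complementary probabilities are summable by Markov's inequality. Hence $r\le\delta+\theta^\gamma(r+\delta)$ for every $\delta$, and $r=0$. In particular, $\zeta$ is not constant.

Write $p=\gamma z>1$ and $V_i=\zeta_i^z$. Suppose first that $1/2<s_1<1$. Put $\sigma=1-s_1$ and
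\[
\psi(y)=\E\big((y^pV_2-s_1^pV_1)_+\big).
\]
Then $\psi(\sigma)>0$ because $r=0$, and $\psi(t\sigma)\le t^p\psi(\sigma)$ for $t\in[0,1]$. Therefore
\[
R_z(\s)\le\sum_{i\ge2}\psi(s_i)\le\psi(\sigma)\sum_{i\ge2}(s_i/\sigma)^p,
\qquad\text{while}\qquad R_z(b(\s))=\psi(\sigma).
\]
The last sum is less than one unless $\s=b(\s)$, as required.

Suppose now that $s_1\le1/2$ and $\s\ne b(\s)$. The numbers $t_i=(2s_i)^p$ lie in $[0,1]$ and have sum less than two. Place consecutive intervals of these lengths in $[0,2)$. Take an independent uniform variable $U$ on $[0,1)$, and let $J$ be the set of indices whose interval contains $U$ or $U+1$. Then $\p(i\in J)=t_i$ and $|J|\le2$, and $|J|\le1$ with positive probability. Since $V_1$ is not constant,
\[
2^pM_z(\s)=\E\Big(\max_it_iV_i\Big)\le\E\Big(\max_{i\in J}V_i\Big)<\E(V_1\vee V_2)=2^pM_z(b(\s)).
\]
By \eqref{gap}, $\s=b(\s)$ for $\nu'$-almost every $\s$. Hence $\nu'=\nu$.
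\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $\theta=\gamma'/\gamma\ge1$. In the construction of Subsection \ref{trees}, raise all the masses of $F'$ to the power $\theta$ and replace $\gamma'$ by $\gamma$. No distance changes. The result is the tree of a fragmentation with index $-\gamma$, erosion $\theta c'$, and dislocation measure the image of $\nu'$ under $\s\mapsto(s_i^\theta)_i$. By Propositions \ref{identity} and \ref{unique}(b), $\theta c'=c$ and this image is $\nu$. As $\nu$ is nonzero and carried by $\{s_1+s_2=1,\ s_1<1\}$, we must have $\theta=1$. Thus $F$ and $F'$ have the same characteristics.

If $F'$ is binary, then $\nu'\ne0$, because pure erosion has a constant extinction time. We may therefore exchange $F$ and $F'$ if necessary, so that $\gamma'\ge\gamma$.
\end{proof}

\section{The passage from the height to the tree}\label{discrete}

We work under the hypotheses of Theorem \ref{main}. Convergence in law of the heights is too imprecise to say anything about one generation of the tree. We shall therefore group the generations into blocks that are short compared with the height, but long compared with the error in its convergence. The moment equation will identify the splitting law of a block.

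Replacing $a$ by an equivalent sequence, we may assume that it is nondecreasing and at least one. Write $a_x=a(|x|)$. Regular variation gives
\begin{equation}\label{potter}
\frac{a(k)}{a(n)}\le C\Big(\frac kn\Big)^{\gamma/2}\quad(1\le k\le n),
\qquad
\max_{k\le n}\Big|\frac{a(k)}{a(n)}-\Big(\frac kn\Big)^\gamma\Big|\longrightarrow0 .
\end{equation}

\subsection{The small subtrees}
Let $H_x^{(J)}$ be the greatest height of a subtree of $T_x$ whose root has size at most $2^{-J}|x|$. Thus $H_x^{(0)}=H_x$. Moment bounds for the height are obtained in \cite{hm} from the splitting laws; here tightness is enough.

\begin{lem}\label{small}
For every $z$ there is $C_z$ such that $\|H_x^{(J)}\|_z\le C_z2^{-J\gamma/4}a_x$ for all $x$ and $J\ge0$. In particular, $\zeta$ has moments of all orders.
\end{lem}

\begin{proof}
Choose $A$ such that $\p(H_y>Aa_y)\le1/2$ for all types $y$. Put $n=|x|$, and say that a vertex is of class $j$ if its size lies in $(2^{-j-1}n,2^{-j}n]$. A vertex has at most one child of its own class. The vertices of class $j$ therefore form paths. Their initial vertices have disjoint subtrees, so there are at most $2^{j+1}$ paths.

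For $2^j\le n$, let $d_j=\lfloor Aa(\lfloor2^{-j}n\rfloor)\rfloor+1$. A vertex of class $j$ has descendants $d_j$ generations later with probability at most $1/2$. By the branching property, a path of class $j$, given its initial vertex, has more than $kd_j$ vertices with probability at most $2^{-k}$. If $L_j$ is the greatest number of vertices in such a path, \eqref{potter} gives
\[
\|L_j\|_z\le C_z2^{j/z}d_j\le C_z'2^{j/z-j\gamma/2}a_x\le C_z'2^{-j\gamma/4}a_x .
\]
Finally, $H_x^{(J)}\le\sum_{j\ge J}L_j$.
\end{proof}

\subsection{The splitting law of a block}
Let $\Xi(x,\ell)\in\sd$ be the ranked sequence of the sizes in generation $\ell$ of $T_x$, divided by $|x|$.

\begin{lem}\label{approx}
For every $z$ there are numbers $\epsilon_x(z)\to0$ such that, whenever $\delta=\ell/a_x\le1$,
\begin{gather}
\big|\E\big(m_z-M_z(\Xi(x,\ell))\big)-\delta zm_{z-1}\big|\le C_z\delta^2+\epsilon_x(z),\label{approx1}\\
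\E\big(1-\Xi_1(x,\ell)\big)\le C_z\big(\delta+\epsilon_x(z)\big).\label{approx2}
\end{gather}
\end{lem}

\begin{proof}
Consider independent trees of types $y_1,y_2,\ldots$, ranked by size, with total size at most $|x|$. Put $s_i=|y_i|/|x|$. We claim that
\begin{equation}\label{forest}
\E\Big(\max_i(H_{y_i}/a_x)^z\Big)-M_z(\s)\longrightarrow0
\end{equation}
uniformly over such forests. By compactness, it is enough to consider a sequence of forests along which $\s$ converges, say to $\mathbf t$. For each $i$, $H_{y_i}/a_x$ then converges in law to $t_i^\gamma\zeta$, with bounded moments of all orders, by Lemma \ref{small} and \eqref{potter}. The indices $i>k$ contribute at most $C\sum_{i>k}s_i^{\gamma z/2}\le C/k$. This proves \eqref{forest}.

By Lemma \ref{small} and Skorokhod's representation, we also have
\[
\sup_{\delta\ge0}\big|\E\big((H_x/a_x-\delta)_+^z\big)-\E\big((\zeta-\delta)_+^z\big)\big|\longrightarrow0 .
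\]
Now $(H_x-\ell)_+$ is the greatest height of the subtrees rooted in generation $\ell$, an empty maximum being zero. The branching property and \eqref{forest} show that
\[
\E\big(M_z(\Xi(x,\ell))\big)-\E\big((\zeta-\delta)_+^z\big)\longrightarrow0
\]
uniformly in $\ell$. Since $\E((\zeta-\delta)_+^z)=m_z-\delta zm_{z-1}+O(\delta^2)$, we obtain \eqref{approx1}. The second bound in \eqref{bounds} then gives \eqref{approx2}.
\end{proof}

By a diagonal argument, choose integers $\ell_x\ge1$ such that $\delta_x=\ell_x/a_x$ satisfies
\[
\delta_x\to0\qquad\text{and}\qquad\epsilon_x(z)/\delta_x\to0\quad\text{for every }z.
\]
Put $\Xi_x=\Xi(x,\ell_x)$ and
\[
\Lambda_x(d\s)=\delta_x^{-1}(1-s_1)\,\p(\Xi_x\in d\s).
\]

\begin{pro}\label{blocks}
The measures $\Lambda_x$ converge weakly to a nonzero binary measure $\Lambda$, which solves the moment equation of $\zeta$.
\end{pro}

\begin{proof}
Their masses are bounded by \eqref{approx2}, so they are relatively compact. By \eqref{approx1}, $\int\varphi_z\,d\Lambda_x\to zm_{z-1}$. As $\varphi_z$ is continuous, every limit point solves \eqref{eq}, and is therefore nonzero. Under hypothesis (ii), Proposition \ref{unique}(b) finishes the proof. Under hypothesis (i), Proposition \ref{unique}(a) does so once we know that every limit point is binary.

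Assume (i), fix $\eta\in(0,1/4)$, and put $n=|x|$. Let $\tau$ be the first generation with no vertex of size greater than $(1-\eta)n$. By \eqref{approx2},
\[
\p(\tau\le\ell_x)=O(\delta_x).
\]
The largest vertex of generation $\tau-1$ has at most two children, of total size at least $(1-\eta)n-1$. Condition on the first $\tau$ generations, with $\tau\le\ell_x$. If one of these children has a type $y$ with $|y|\ge\eta n$, then $(\ell_x-\tau)/a_y\to0$ uniformly. By \eqref{approx2}, with conditional probability $1-o(1)$ it has a descendant of size at least $|y|-\eta n$ in generation $\ell_x$. A smaller child accounts for less than $\eta n$. So, with conditional probability $1-o(1)$, the two largest terms of $\Xi_x$ add up to at least $1-4\eta$.

When $\tau>\ell_x$, the same bound holds trivially. Hence $\Lambda_x(s_1+s_2<1-4\eta)\to0$. This set is open, so no limit point charges it. Now let $\eta\to0$.
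\end{proof}

\subsection{The convergence of the trees}
From Proposition \ref{blocks} onwards the argument is of the same nature as those of \cite{hm,bcr}. We give it directly, because our blocks have varying lengths and $\Lambda$ may include erosion.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The spine.} Put $n=|x|$. Let $v_0$ be the root and $x_0=x$. Given a vertex $v_{k-1}$ of type $x_{k-1}$, consider its descendants $\ell_{x_{k-1}}$ generations later. Let $\Xi^k$ be their ranked sizes divided by $|x_{k-1}|$. Choose a largest one as $v_k$, with type $x_k$, and call the others side vertices. Given all this information, the subtrees of the side vertices are independent Markov branching trees. Set
\[
u_k^x=\delta_{x_0}+\cdots+\delta_{x_{k-1}},\qquad Y_u^x=\prod_{u_k^x\le u}\Xi_1^k .
\]
If the size falls below $\sqrt n$, or no vertex remains, continue these sequences artificially with time steps $\delta_x$ and independent copies of $\Xi_x$.

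Let $f\ge0$ be continuous with compact support in $[0,\infty)\times(\sd\setminus\{\one\})$, and let $q\ge0$. By Proposition \ref{blocks}, the conditional mean of $(\Xi_1^k)^q\exp(-f(u_k^x,\Xi^k))$, given the first $k-1$ steps, is
\[
\exp\Big\{-(u_k^x-u_{k-1}^x)\Big(cq+\int\big(1-s_1^qe^{-f(u_k^x,\s)}\big)\,\nu(d\s)+o(1)\Big)\Big\},
\]
uniformly in $k$ and in the past. Take for $q$ a step function of $u_k^x$ that vanishes for large times. The product of these variables, each divided by its conditional mean, is a bounded martingale. The product of the conditional means has a deterministic limit, by Riemann sums. It follows that the point measure $\sum_k\delta_{(u_k^x,\Xi^k)}$, on $[0,\infty)\times(\sd\setminus\{\one\})$, and the finite-dimensional distributions of $Y^x$ converge jointly to the Poisson measure and the process $Y$ of Subsection \ref{trees}. Since $\Lambda$ is binary, $Y$ stays positive. So, on any bounded time interval, the artificial continuation is used with vanishing probability.

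By Skorokhod's representation, we may assume that these convergences are almost sure. By monotonicity, $Y^x_u\to Y_u$ at every continuity point of $Y$. If an atom $(u_k^x,\Xi^k)$ converges to $(u,\s)$, then
\[
\limsup Y^x_{u_k^x-}\le Y_{u-}\qquad\text{and}\qquad\liminf Y^x_{u_k^x-}\,\Xi^k_1\ge Y_{u-}s_1 .
\]
Hence $Y^x_{u_k^x-}\to Y_{u-}$, and the masses of the corresponding side subtrees converge to $Y_{u-}s_i$, $i\ge2$. By \eqref{potter}, the height of $v_k$ in $T_x/a_x$ is
\[
\sum_{i<k}\delta_{x_i}\frac{a_{x_i}}{a_x}=\int_0^{u_k^x}(Y^x_u)^\gamma\,du+o(1)=I_{u_k^x}+o(1),
\]
uniformly for bounded $u_k^x$. Moreover, $\max_{|y|\le n}\ell_y=o(a_x)$, so every block has negligible height.

\emph{The large subtrees.} For a rooted measured tree $T$, let $T^{[\varepsilon]}$ consist of the root and the closure of the set of points whose subtree has mass greater than $\varepsilon$. Equip it with the projection of the measure of $T$. Write $\tree=\tree(\gamma,\Lambda)$. Call $\varepsilon>0$ \emph{good} if $(T_x/a_x)^{[\varepsilon']}$ converges in law to $\tree^{[\varepsilon]}$ as $|x|\to\infty$ and $\varepsilon'\to\varepsilon$. Every $\varepsilon>1$ is good.

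Suppose that almost every $\varepsilon>r$ is good. The masses $y$ grafted on the spine of $\tree$ are at most $1/2$. By Fubini's theorem, almost every $\varepsilon\in(r/2,1)$ has the following properties almost surely: $Y$ does not equal $\varepsilon$ on an interval, no mass $y$ equals $\varepsilon$, and every ratio $\varepsilon/y$ is good.

Fix such an $\varepsilon$ and let $\varepsilon'\to\varepsilon$. Up to a GHP error tending to zero, $(T_x/a_x)^{[\varepsilon']}$ is made of three things:
\begin{itemize}
\item the spine, stopped when $Y^x$ first becomes at most $\varepsilon'$;
\item the side subtrees of mass greater than $\varepsilon'$, truncated in the same way;
\item the rest of the mass, placed on the spine where it left it, or at the end of the stopped spine.
\end{itemize}
By the first part of the proof, the stopped spine converges together with the projection of the whole mass on it. So do the positions and masses of the finitely many large side subtrees, and hence the rest of the mass. A side subtree with limiting mass $y>\varepsilon$ is truncated at a relative level tending to the good value $\varepsilon/y$, and its normalization is asymptotic to $y^\gamma a_x$. By conditional independence, these truncated subtrees converge jointly with the spine. The limit is $\tree^{[\varepsilon]}$, so $\varepsilon$ is good. By induction, almost every $\varepsilon>0$ is good.

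\emph{Removing the truncation.} If $\varepsilon\le2^{-J}$, the GHP distance between $T_x/a_x$ and $(T_x/a_x)^{[\varepsilon]}$ is at most $(1+H_x^{(J)})/a_x$. By Lemma \ref{small}, this is small in probability when $J$ and $|x|$ are large. Also, $\tree^{[\varepsilon]}\to\tree$ as $\varepsilon\downarrow0$, since these sets increase to a dense subset of a compact space. Letting $\varepsilon$ tend to zero through good values proves that $T_x/a_x\to\tree$ in law.

It follows that $\zeta$ has the law of the height of $\tree$. The uniqueness of $\Lambda$ comes from Propositions \ref{identity} and \ref{unique}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{crt}]
Convergence of the trees implies convergence of the heights. For index $1/2$, the converse is case (ii) of Theorem \ref{main}. For a binary family and any index $\gamma>0$, case (i) gives a binary limit $\tree(\gamma,\Lambda)$ whose height has the law \eqref{theta}. By Theorem \ref{rigid}, $\gamma=1/2$ and this limit is $\tree_{\mathbf e}$.
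\end{proof}

\section{Fragmentations that imitate the stable tree}\label{imitation}

Fix $\alpha\in(1,2)$ and put $\gamma=1-1/\alpha$. Multiplying a dislocation measure by a constant only changes the unit of time. We may therefore take $\zeta$ to be the height of the unit-mass L\'evy tree with branching mechanism $u^\alpha$. We first find a perturbation of $\nu_\alpha$ that leaves the height unchanged at a single dislocation, and then apply it at every dislocation.

\subsection{A vanishing determinant}

\begin{lem}\label{hlemma}
There is a bounded, $\nu_\alpha$-integrable function $h$, not almost everywhere zero, such that
\begin{align}
\int h(\s)\,\p\Big(\max_is_i^\gamma\zeta_i\le t\Big)\,\nu_\alpha(d\s)&=0&&\text{for all }t\in(0,\infty],\label{h1}\\
\int h(\s)\sum_if(s_i)\,\nu_\alpha(d\s)&=0&&\text{for all }f\in C_c(0,\infty).\label{h2}
\end{align}
\end{lem}

\begin{proof}
Let $\pi$ be the L\'evy measure of the subordinator $S$ in \eqref{nu0}. For a measurable $G:(0,\infty)\to[0,1]$ and $\lambda>0$, set
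\[
w(\lambda)=\int\big(1-e^{-\lambda y}G(y)\big)\,\pi(dy),\qquad W_k(\lambda)=\int y^ke^{-\lambda y}G(y)\,\pi(dy).
\]
We consider only functions $G$ for which $w$ is finite. Then $W_k=(-1)^{k-1}w^{(k)}$ for $k\ge1$. Define
\[
D_G=\det\begin{pmatrix}
w^{(3)}&(2\alpha-1)w^{(2)}&(w^\alpha)^{(2)}\\
w^{(4)}&(3\alpha-1)w^{(3)}&(w^\alpha)^{(3)}\\
w^{(5)}&(4\alpha-1)w^{(4)}&(w^\alpha)^{(4)}
\end{pmatrix}.
\]

\emph{The definition of $h$.} By the chain rule, $w^{-\alpha-2}D_G$ is a polynomial in $W_1/w,\ldots,W_5/w$ whose coefficients depend only on $\alpha$. Each monomial has at least three factors, and their indices add up to $10$. The polynomial is nonzero, since the coefficient of $(W_1/w)^4(W_3/w)^2$ is $(3\alpha-1)\alpha(\alpha-1)(\alpha-2)(\alpha-3)$. Squaring it and multiplying by $w^\alpha$, we get
\begin{equation}\label{square}
w^{-\alpha-4}D_G^2=\sum_\kappa\beta_\kappa\,w^{\alpha-j}\prod_{l=1}^jW_{\kappa_l}.
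\end{equation}
Here $\kappa=(\kappa_1,\ldots,\kappa_j)$ runs over the partitions of $20$ with $j=j(\kappa)\ge6$ parts, and the constants $\beta_\kappa$ are not all zero. Put
\[
P_\kappa(\s)=\sum_{i_1,\ldots,i_j\text{ distinct}}\ \prod_{l=1}^js_{i_l}^{\kappa_l},
\qquad
h=\sum_\kappa\frac{\beta_\kappa}{\Gamma(j-\alpha)}P_\kappa .
\]
Since $0\le P_\kappa\le\sum_{i\ne i'}s_is_{i'}\le2(1-s_1)$, the function $h$ is bounded and integrable.

In $20$ variables, the $P_\kappa$ are linearly independent homogeneous polynomials of the same degree. So $h$ is nonzero at some finite sequence with sum one, and hence on an $\ell^1$ neighbourhood of it. The measure $\nu_\alpha$ charges this neighbourhood: with positive probability, $S$ has jumps close to any finite list of prescribed values while its other jumps have a small sum. Thus $h$ is not almost everywhere zero.

\emph{An integral formula.} Let $(\Delta_i)$ be the ranked jumps of $S$ on $[0,L]$. The multivariate Mecke formula gives
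\[
\E\Big(S_L^{20}\,P_\kappa(\Delta/S_L)\,e^{-\lambda S_L}\prod_iG(\Delta_i)\Big)=L^je^{-Lw}\prod_{l=1}^jW_{\kappa_l}.
\]
Integrate against $L^{-1-\alpha}\,dL$. The right side becomes $\Gamma(j-\alpha)w^{\alpha-j}\prod_lW_{\kappa_l}$. On the left, $\Delta$ has the law of $L^\alpha\Delta S_{[0,1]}$, and the substitution $r=L^\alpha S_1$ turns $L^{-1-\alpha}dL$ into $S_1\,dr/(\alpha r^2)$. By \eqref{nu0} and \eqref{square},
\begin{equation}\label{key}
\int_0^\infty r^{18}e^{-\lambda r}\int h(\s)\prod_iG(rs_i)\,\nu_0(d\s)\,dr=\alpha\,w^{-\alpha-4}D_G^2 .
\end{equation}

\emph{Proof of \eqref{h1}.} Take $G(y)=\p(y^\gamma\zeta\le1)$. Under the excursion measure $N$ of the stable tree, the total mass $\sigma$ has distribution $\pi$, and given $\sigma=y$ the height $H$ has the law of $y^\gamma\zeta$. Therefore
\[
w(\lambda)=N\big(1-e^{-\lambda\sigma}1_{\{H\le1\}}\big).
\]
Let $L^t$ be the local time at height $t$. By the Ray--Knight theorem for L\'evy trees \cite[Theorem 1.4.1]{dlg}, the function
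\[
u(t)=N\Big(1-\exp\Big(-\theta L^t-\lambda\int_0^tL^v\,dv\Big)\Big)
\]
solves $u'=\lambda-u^\alpha$ with $u(0+)=\theta$. Letting $\theta\to\infty$ at $t=1$ yields the known formula (compare \cite{dw})
\[
\Psi(w(\lambda),\lambda)=1,\qquad\text{where}\quad\Psi(w,\lambda)=\int_w^\infty\frac{du}{u^\alpha-\lambda}.
\]
We have $\Psi(rw,r^\alpha\lambda)=r^{1-\alpha}\Psi(w,\lambda)$, so $w\,\partial_w\Psi+\alpha\lambda\,\partial_\lambda\Psi=(1-\alpha)\Psi$. Along the curve $w=w(\lambda)$ we also have $\partial_\lambda\Psi=-w'\partial_w\Psi$, and $\partial_w\Psi=-1/(w^\alpha-\lambda)$. It follows that
\[
w-\alpha\lambda w'=(\alpha-1)(w^\alpha-\lambda).
\]
Differentiating $k\ge2$ times gives
\[
\alpha\lambda\,w^{(k+1)}+(k\alpha-1)w^{(k)}+(\alpha-1)(w^\alpha)^{(k)}=0 .
\]
So the matrix defining $D_G$ annihilates the vector $(\alpha\lambda,1,\alpha-1)$, and $D_G=0$ for every $\lambda$. Now
\[
\prod_iG(rs_i)=\p\Big(\max_is_i^\gamma\zeta_i\le r^{-\gamma}\Big).
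\]
Inverting the Laplace transform in \eqref{key} proves \eqref{h1} for almost every $t$. Right continuity and dominated convergence extend it to every $t\in(0,\infty]$.

\emph{Proof of \eqref{h2}.} We may suppose that $0\le f\le1$. Take $G=1-\eta f$ with $0\le\eta\le1$. When $\eta=0$ we have $w^\alpha=\lambda$, so $D_G=0$. For fixed $\lambda$, $D_G$ is smooth in $\eta$, and the right side of \eqref{key} is therefore $O(\eta^2)$. Since $\sum_if(rs_i)\le Cr$, we may differentiate the left side at $\eta=0$, which gives
\[
\int_0^\infty r^{18}e^{-\lambda r}\int h(\s)\sum_if(rs_i)\,\nu_0(d\s)\,dr=0\qquad(\lambda>0).
\]
The inner integral is continuous in $r$, so it vanishes at $r=1$.
\end{proof}

\subsection{A replacement argument}
It remains to replace the dislocations one at a time, in the manner of Lindeberg.

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\nu'=(1+\varepsilon h)\nu_\alpha$ with $\varepsilon\ne0$. For a conservative dislocation measure $\nu$ and no erosion, the tagged fragment is the Lamperti transform of a subordinator with Laplace exponent $\int\sum_is_i(1-s_i^q)\,\nu(d\s)$ \cite{ssfrag}. This depends on $\nu$ only through the measure $\sum_i\nu(s_i\in\cdot)$. The assertion about the tagged fragment therefore follows from \eqref{h2}.

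For the extinction time, write
\[
\nu_\alpha=\mu+\rho,\qquad\nu'=\mu+\rho',\qquad\text{where}\quad\rho=(\varepsilon h)_-\nu_\alpha,\quad\rho'=(\varepsilon h)_+\nu_\alpha .
\]
The measure $\mu$ is nonnegative. By \eqref{h1}, $\rho$ and $\rho'$ have the same finite positive mass. After normalization, they also give the same law to $\max_is_i^\gamma\zeta_i$.

Build a spine as in Subsection \ref{trees}, using ordinary atoms with intensity $du\,\mu(d\s)$ and marked atoms arriving at rate $\rho(\sd)$. Sample the first $k$ marked atoms from the normalized $\rho'$, and the later ones from the normalized $\rho$. In place of each subtree of mass $y$, graft a segment whose length is an independent copy of $y^\gamma\zeta$. Let $\zeta^{(k)}$ be the resulting height, for $0\le k\le\infty$. Then $\zeta^{(0)}$ has the law of $\zeta$.

Suppose that $\zeta^{(k)}$ has the law of $\zeta$. If $\tau$ is the time of the first marked atom, then
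\[
\zeta^{(k+1)}=B\vee\Big(I_\tau+Y_{\tau-}^\gamma\max_is_i^\gamma\zeta_i\Big),
\]
where $B$ is the greatest height reached by the segments grafted before $\tau$. Here $\s$ is sampled from $\rho'$. The variable $\zeta_1$ describes the rest of the spine, so it is a copy of $\zeta^{(k)}$, and hence of $\zeta$. The triple $(B,I_\tau,Y_{\tau-})$, the sequence $\s$ and the $\zeta_i$ are independent. Sampling $\s$ from $\rho$ instead does not change the law of the right side, and it gives the decomposition of $\zeta^{(0)}$. By induction, every $\zeta^{(k)}$ with $k$ finite has the law of $\zeta$.

The constructions of $\zeta^{(k)}$ and $\zeta^{(\infty)}$ can be coupled up to the $k$th marked time $\tau_k$. In each of them, the remaining part has height $Y_{\tau_k}^\gamma$ times a finite variable whose law does not depend on $k$. Since $Y_{\tau_k}\to0$, the variable $\zeta^{(\infty)}$ also has the law of $\zeta$.

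Finally, take the tree with dislocation measure $\nu'$, of height $\zeta'$. Replace each subtree of generation $j$ and mass $y$ by a segment whose length is an independent copy of $y^\gamma\zeta$. Applying the preceding conclusion $j$ times shows that the modified tree has a height with the law of $\zeta$. The masses concerned are at most $2^{-j}$ and have total at most one. So the difference between the modified height and $\zeta'$ has $z$th absolute moment at most
\[
\big(\E(\zeta^z)+\E((\zeta')^z)\big)\,2^{-j(\gamma z-1)} .
\]
Letting $j\to\infty$ shows that $\zeta'$ and $\zeta$ have the same law.
\end{proof}

\end{document}
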